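\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cC{{\cal C}}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\ot{\otimes}
\def\op{\oplus}
\def\ra{\rightarrow}
\def\Nm{{\rm Nm}}
\newcommand\qed{{\hspace*{\fill} $\Box$}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{On the realization problem for Tschirnhausen bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\sc Abstract}. {\em
Deopurkar and Patel proved that any sufficiently positive twist of a vector
bundle of rank $d-1$ on a curve comes from a nonsingular branched covering of
degree $d$. They asked whether this remains true on varieties of dimension at
most $d$. We show that the answer is negative in every dimension greater than
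three, by means of a relation between the Chern classes of an arbitrary
Gorenstein covering. On fourfolds, we also determine the bundles of rank three
for which the statement holds, and we construct a bundle of rank four no twist
of which comes from a nonsingular covering.}}\end{quote}

\section{Introduction and main results}

Let $Y$ be a nonsingular connected complex projective variety, and let
$f:X\ra Y$ be a {\em covering} of degree $d$, that is, a finite flat morphism of
that degree. The functions of trace zero form a direct summand
$$f_*\cO_X=\cO_Y\op\cE^*,$$
and the vector bundle $\cE$, of rank $d-1$, is called the {\em Tschirnhausen
bundle} of $f$. We say that a vector bundle on $Y$ is {\em realizable} if it is
the Tschirnhausen bundle of a covering with $X$ nonsingular and connected.

Realizable bundles tend to be positive: on a projective space they are ample, by
a theorem of R.~Lazarsfeld \cite{laz}. A.~Deopurkar and A.~Patel \cite{dp} proved
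that on a curve, all obstructions disappear after a twist:

\medskip\noindent
{\it if $E$ is any vector bundle on a curve $Y$, then $E\ot L$ is realizable for
every line bundle $L$ of large enough degree.}

\medskip This cannot hold for all $Y$. When $n>d$, Lazarsfeld's
Barth-type theorem prevents large twists of a bundle of rank $d-1\ge 2$ on $\PP^n$
from being realizable (see \cite{laz,dp}, and \cite{fujita} for triple
coverings). That obstruction disappears exactly when $\dim Y\le d$. Indeed, in this
range a general divisor of type $L\boxtimes\cO(d)$ in $Y\times\PP^1$, with $L$
very ample, is finite over $Y$, and its Tschirnhausen bundle is $L^{\op(d-1)}$.
The following problem is raised in the last section of \cite{dp}.

\medskip\noindent {\bf Question}. {\it Let $E$ be a vector bundle of rank $d-1$
and $L$ an ample line bundle on $Y$, where $\dim Y\le d$. Is $E\ot L^k$
realizable for all large $k$?}

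\medskip Our main result is that the answer is negative in each dimension from
four on. Recall that a covering is {\em Gorenstein} if its relative dualizing
sheaf $\omega$ is invertible, which is the case when $X$ is nonsingular.

\medskip\noindent {\bf Theorem A}. {\em Let $d\ge 4$, and let $V\subset\PP^d$ be a
nonsingular hypersurface of degree at least $d+1$. On the $d$-dimensional variety
$Y=V\times\PP^1$ there is a vector bundle $E$ of rank $d-1$ such that, for every
ample line bundle $L$, the bundle $E\ot L$ is not the Tschirnhausen bundle of a
Gorenstein covering. In particular, it is not realizable.}

\medskip Structure theorems for coverings are available only up to degree five
\cite{miranda,ce,casnati}. What replaces them here is an identity in the Chow ring
of $Y$, which is valid in all degrees.

\medskip\noindent {\bf Theorem B}. {\em Let $f:X\ra Y$ be a Gorenstein covering of
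degree $d\ge 3$. Put $c_i=c_i(\cE)$ and $\kappa_j=f_*(c_1(\omega)^j\cap [X])$. Then
$$2d\,c_1c_{d-1}=\big(4c_1^2-(d-1)\kappa_2\big)\cdot
\sum_{j=0}^{d-2}(-1)^j\kappa_j\,c_{d-2-j}\qquad\mbox{in } CH^d(Y).$$}

The classes $\kappa_j$ depend on the covering, and we have no control on them. The
point is that $2d\,c_1c_{d-1}$ must be the product of a class of codimension $2$
and a class of codimension $d-2$. For $d\ge 4$ this is a true restriction on
$\cE$, and holomorphic forms can detect it.

On fourfolds we can say more. In degree four, we obtain a complete answer on any base.

\medskip\noindent {\bf Theorem C}. {\em Let $E$ be a vector bundle of rank three
and $L$ an ample line bundle on a fourfold $Y$. The following are equivalent:
\begin{enumerate}
\item[\rm (i)] $E\ot L^k$ is realizable for all large $k$;
\item[\rm (ii)] $E\ot L^k$ is the Tschirnhausen bundle of a Gorenstein covering for
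infinitely many $k>0$;
\item[\rm (iii)] $E$ carries an everywhere nondegenerate quadratic form with values
in a line bundle.
\end{enumerate}}

For instance, if $a\le b\le c$, the large twists of $\cO(a)\op\cO(b)\op\cO(c)$ on
$\PP^4$ are realizable if and only if $a+c=2b$.

Theorems A and C concern the case $\dim Y=d$. One might hope to save the statement
by asking that $\dim Y<d$, that is, that the rank be at least the dimension. This
fails too.

\medskip\noindent {\bf Theorem D}. {\em On a very general abelian fourfold with a
polarization of type $(1,1,1,8)$, there is a vector bundle $E$ of rank four such
that $E\ot L$ is not realizable for any line bundle $L$.}

\medskip Theorem B is proved in section $2$. The locus of total ramification,
studied in \cite{gl,laz}, gives nothing in codimension $d$ when it is applied to $f$
itself; we apply it instead to the covering obtained by removing one sheet. In
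section $3$ we deduce Theorem A, using an argument on zero-cycles which goes back
to D.~Mumford \cite{mumford}. Section $4$ contains the proofs of Theorems C and D,
and section $5$ lists the cases that our results leave untouched.

\section{On the Chern classes of a covering}

We use the intersection theory of \cite{fulton}. Coverings of singular and
nonreduced schemes of finite type over $\CC$ will occur, and their Tschirnhausen
bundles are defined as above. If $g:Z\ra W$ is a covering and $N$ a line bundle on
$Z$, its norm satisfies
\begin{equation}\label{norm}
\Nm_g(N)\simeq\det g_*N\ot(\det g_*\cO_Z)^{-1},
\end{equation}
and $g_*(c_1(N)\cap[Z])=c_1(\Nm_g(N))\cap [W]$ when $W$ has pure dimension.

\subsection{Total ramification}

The next lemma is a version for line bundles of the main step in Lazarsfeld's proof
of his Barth-type theorem \cite{laz}.

\begin{lemm}\label{total}
Let $g:Z\ra W$ be a covering of degree $e$, with Tschirnhausen bundle $\cF$, and let
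$N$ be a line bundle on $Z$. Then for every $\gamma\in CH_*(Z)$,
$$\big(e\,c_1(N)-g^*c_1(\Nm_g(N))\big)\,c_{e-1}(g^*\cF)\cap\gamma=0.$$
\end{lemm}

\noindent {\em Proof.} The evaluation $g^*\cF^*\ra\cO_Z$ is a section of $g^*\cF$.
Let $T$ be its zero locus, with the reduced structure. The class
$c_{e-1}(g^*\cF)\cap\gamma$ comes from $CH_*(T)$ \cite[14.1]{fulton}. It is therefore
enough to prove that $N^e$ and $g^*\Nm_g(N)$ have isomorphic restrictions to $T$.

Let $z\in T$, and let $A$ be the algebra of the fiber of $g$ through $z$. The
elements of $A$ of trace zero vanish at $z$, so that ${\rm tr}(a)=e\,a(z)$ for every
$a\in A$. Taking for $a$ the idempotent of the point $z$, we see that the fiber has
length $e$ at $z$. Thus $A$ is local, and the norm of any $a\in A$ is $a(z)^e$.

Now consider the covering $Z\times_WT\ra T$ and its tautological section $i$. Since
$T$ is reduced, the norm of a function $u$ on this covering, over an open subset of
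$T$, is equal to $(i^*u)^e$. The pull-back of $N$ to $Z\times_WT$ is trivial locally
over $T$, and we conclude by applying this equality to its transition functions. \qed

\subsection{The residual covering}

Let $f:X\ra Y$ be a Gorenstein covering of degree $d\ge 3$, and put
$R=c_1(\omega)$. By duality, $f_*\omega=(f_*\cO_X)^*=\cO_Y\op\cE$. Hence (\ref{norm})
gives
$$\kappa_0=d,\qquad \kappa_1=2c_1.$$
As in multiple-point theory \cite{kleiman}, we remove the diagonal from
$X\times_YX$. Let $p_1,p_2$ be the two projections of this scheme, and $\Delta$ the
diagonal embedding. Then $p_1$ is a covering of $X$, with algebra $f^*f_*\cO_X$.

Since $f$ is affine, the evaluation map $f^*f_*\omega\ra\omega$ is surjective. It is
linear over $f^*f_*\cO_X$, which acts on $\omega$ through $\Delta$. Its transpose
therefore identifies $\omega^{-1}$ with a line subbundle of $f^*f_*\cO_X$ which is
also an ideal. This ideal defines a subscheme $X'\subset X\times_YX$, with an exact
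sequence
\begin{equation}\label{residual}
0\ra\Delta_*\omega^{-1}\ra\cO_{X\times_YX}\ra\cO_{X'}\ra 0.
\end{equation}
Denote by $g$ and $h$ the restrictions of $p_1$ and $p_2$ to $X'$. Then $g:X'\ra X$
is a covering of degree $d-1$, not necessarily Gorenstein. Let $\cE'$ be its
Tschirnhausen bundle, and $s=c_{d-2}(\cE')$.

\begin{lemm}\label{formulas}
With this notation, we have:
\begin{enumerate}
\item[\rm (a)] $s=\sum_{j=0}^{d-2}(-1)^jR^jf^*c_{d-2-j}$ and $R\,s=f^*c_{d-1}$;
\item[\rm (b)] $c_1(\Nm_g(h^*\omega))=2f^*c_1-R$;
\item[\rm (c)] $g_*(h^*R^j\cap[X'])=f^*\kappa_j-R^j\cap[X]$ for every $j\ge 0$.
\end{enumerate}
\end{lemm}

\noindent {\em Proof.} The direct image of (\ref{residual}) by $p_1$ is the exact
sequence of vector bundles
$$0\ra\omega^{-1}\ra\cO_X\op f^*\cE^*\ra\cO_X\op\cE'^*\ra 0.$$
Hence $(1+R)\,c(\cE')=f^*c(\cE)$. Since $\cE'$ has rank $d-2$, this gives (a).

If we tensor (\ref{residual}) by $p_2^*\omega$ before taking the direct image, we get
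$$0\ra\cO_X\ra\cO_X\op f^*\cE\ra g_*h^*\omega\ra 0.$$
Thus $c_1(g_*h^*\omega)=f^*c_1$, while $c_1(g_*\cO_{X'})=R-f^*c_1$, and (b) follows
from (\ref{norm}).

Finally, (\ref{residual}) gives an equality of cycles
$[X\times_YX]=[X']+\Delta_*[X]$. By flat base change,
$$p_{1*}(p_2^*R^j\cap[X\times_YX])=p_{1*}p_2^*(R^j\cap[X])=f^*\kappa_j,$$
and (c) follows. \qed

\subsection{Proof of Theorem B}

We apply Lemma \ref{total} to the covering $g$, the line bundle $h^*\omega$ and the
class $\gamma=h^*R\cap[X']$. By (b), we obtain
$$g^*s\,\big((d-1)\,h^*R^2-g^*(2f^*c_1-R)\,h^*R\big)\cap[X']=0.$$
We push this forward by $g$, using (c) and $\kappa_1=2c_1$. Omitting $[X]$ from the
notation, we get
$$s\cap\big((d-1)(f^*\kappa_2-R^2)-(2f^*c_1-R)^2\big)=0.$$
Since $R\,s=f^*c_{d-1}$, this can be rewritten as
$$s\cap f^*\big(4c_1^2-(d-1)\kappa_2\big)=f^*c_{d-1}\,(4f^*c_1-dR).$$
We now push forward by $f$ and use the projection formula. By (a), the left hand side
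gives the product which appears in the theorem. The right hand side gives
$c_{d-1}(4d\,c_1-2d\,c_1)=2d\,c_1c_{d-1}$. \qed

\medskip\noindent {\em Example.} For a simple cyclic covering,
$\cE=M\op M^2\op\cdots\op M^{d-1}$ and $\omega=f^*M^{d-1}$. If $m=c_1(M)$, the two
factors in Theorem B are $d(d-1)^2m^2$ and $d\,(d-2)!\,m^{d-2}$. Their product is
indeed $2d\binom{d}{2}(d-1)!\,m^d$.

\section{Products of a hypersurface and a line}

\subsection{A vector bundle attached to a point}

The following construction is standard. We will use it again in section $4.3$.

\begin{lemm}\label{point}
Let $V$ be a nonsingular projective variety of dimension $r\ge 1$, $H$ the class of an
ample line bundle $\cO_V(1)$, and $v$ a point of $V$. There is a vector bundle $E_v$
of rank $r$ on $V$ such that, in the Chow ring,
$$c_i(E_v)\in\ZZ H^i\quad\mbox{for } i<r,\qquad c_r(E_v)\in\pm(r-1)!\,[v]+\ZZ H^r.$$
\end{lemm}

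\noindent {\em Proof.} Resolve the skyscraper sheaf $\cO_v$ by direct sums of powers of
$\cO_V(1)$. The $r$-th syzygy sheaf is locally free. Add trivial summands so that its
rank is at least $r$, and twist it so that it is globally generated. A globally generated
bundle of rank greater than $r$ has a nowhere vanishing section, so we can pass to
successive quotients by $\cO_V$ until the rank is $r$.

In the Grothendieck group, the resulting bundle is the sum of $\pm[\cO_v]$ and of an
integral combination of powers of $\cO_V(1)$. Since
$c(\cO_v)=1+(-1)^{r-1}(r-1)!\,[v]$ \cite[15.3.1]{fulton}, its Chern classes are as
stated. \qed

\subsection{A lemma on zero-cycles}

On a nonsingular projective variety $V$ of dimension $r$, we call a zero-cycle
{\em decomposable} if some positive multiple of its class belongs to
$$\sum_{0<i<r}CH^i(V)\cdot CH^{r-i}(V).$$
The link between this property and the holomorphic forms of $V$ is due to H.~Esnault,
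V.~Srinivas and E.~Viehweg \cite{esv}, following Mumford \cite{mumford}. We prove the
special case that we need.

\begin{lemm}\label{indec}
Suppose that $H^0(V,\Omega_V^i)=0$ for $0<i<r$, and that $H^0(V,\Omega_V^r)\ne 0$. Then
$V$ has a point which is not decomposable.
\end{lemm}

\noindent {\em Proof.} Let $V_0$ be a model of $V$ over a countable algebraically closed
subfield $k_0\subset\CC$. Choose a complex point $v$ lying over the generic point of
$V_0$, and suppose that $m[v]=\sum_j\alpha_j\beta_j$, where $m>0$ and all the classes
$\alpha_j,\beta_j$ have positive codimension.

The point $v$, these classes and this relation are defined over a finitely generated
smooth $k_0$-subalgebra of $\CC$. The point $v$ gives a dominant morphism from the
spectrum of this algebra to $V_0$. We extend scalars to $\CC$, compactify, and take
closures of cycles. We obtain a nonsingular projective variety $S$, a surjective
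morphism $\phi:S\ra V$ with graph $\Gamma$, and a relation
$$m\,\Gamma=\sum_j\tilde\alpha_j\tilde\beta_j+\zeta\qquad\mbox{in } CH^r(V\times S).$$
Here $\tilde\alpha_j,\tilde\beta_j$ have positive codimension, and $\zeta$ is supported
over a proper closed subset of $S$.

We let both sides act as correspondences from $H^{r,0}(V)$ to $H^{r,0}(S)$. The left hand
side acts as $m\phi^*$, which is not zero. The action of $\zeta$ factors through Gysin maps
from nonsingular varieties of dimension smaller than $\dim S$. The images of these maps have no
component of type $(r,0)$, so that $\zeta$ acts as zero.

For a cycle $\alpha$ of codimension $i$ on $V\times S$, let $\rho(\alpha)$ be the
component of its cohomology class in $H^{0,i}(V)\ot H^{i,0}(S)$. The map $\rho$ is
multiplicative, and the action on $H^{r,0}(V)$ of a cycle of codimension $r$ depends only
on its image by $\rho$. By hypothesis $\rho(\tilde\alpha_j)=0$, so that
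$\tilde\alpha_j\tilde\beta_j$ also acts as zero. This is a contradiction. \qed

\subsection{Proof of Theorem A}

Put $r=d-1=\dim V\ge 3$, and let $H$ be the hyperplane class of $V$. By the Lefschetz
theorem and the adjunction formula, ${\rm Pic}(V)=\ZZ H$ and Lemma \ref{indec} applies. Let
$v\in V$ be a point which is not decomposable, and let $E$ be the pull-back to
$Y=V\times\PP^1$ of the bundle $E_v$ of Lemma \ref{point}.

We have $CH^*(Y)=CH^*(V)[t]/(t^2)$, where $t$ is the class of a point of $\PP^1$. An ample
line bundle $L$ has class $aH+bt$ with $b>0$. For $\cE=E\ot L$, we get
$$c_1(\cE)\in rb\,t+\ZZ H,\qquad c_r(\cE)\in\pm(r-1)!\,[v]+\ZZ H^r+\ZZ H^{r-1}t.$$
Hence, for some integer $m$,
$$c_1(\cE)\,c_r(\cE)=\big(\pm r!\,b\,[v]+mH^r\big)\,t.$$

Suppose that $\cE$ is the Tschirnhausen bundle of a Gorenstein covering. By Theorem B,
there are classes $q_i,\sigma_i\in CH^i(V)$ such that
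$$2d\,c_1(\cE)\,c_r(\cE)=(q_2+q_1t)(\sigma_{r-1}+\sigma_{r-2}t).$$
Comparing the coefficients of $t$, we find
$$\pm 2d\,r!\,b\,[v]=q_2\,\sigma_{r-2}+q_1\,\sigma_{r-1}-2dm\,H\cdot H^{r-1}.$$
Since $r\ge 3$, every factor on the right has positive codimension. Since $b\ne 0$, the
point $v$ is decomposable, contrary to our choice. \qed

\section{Fourfolds}

\subsection{The relative canonical embedding}

We denote by $\pi:\PP(\cE)\ra Y$ the bundle of rank one quotients of $\cE$, and by $\xi$ the
class of $\cO(1)$. We will use the following results of G.~Casnati and T.~Ekedahl.

\begin{theo}\label{CE} {\rm \cite[Theorems 2.1 and 4.4]{ce}}
Let $f:X\ra Y$ be a Gorenstein covering of degree $d\ge 3$. The map $f^*\cE\ra\omega$ is
surjective, and defines an embedding of $X$ in $\PP(\cE)$. If $d=4$, there is a rank two
subbundle $F\subset S^2\cE$, with $\det F\simeq\det\cE$, such that $X$ is the zero scheme of the
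corresponding section of $\pi^*F^*(2)$.
\end{theo}

In degree four, Theorem B can thus be expressed in terms of $F$.

\begin{prop}\label{quartic}
If $d=4$ and $\varphi=c_2(F)$, then $8c_1c_3=\varphi\,(12c_2-2c_1^2-3\varphi)$.
\end{prop}

\noindent {\em Proof.} The class of $X$ is $4\xi^2-2c_1\xi+\varphi$, and we have
$\pi_*\xi^3=c_1$ and $\pi_*\xi^4=c_1^2-c_2$. Hence $\kappa_2=2c_1^2-4c_2+\varphi$. The two
factors in Theorem B are then $12c_2-2c_1^2-3\varphi$ and
$4c_2-2c_1^2+\kappa_2=\varphi$. \qed

\medskip We will also need a simple estimate. On a projective variety, a product of Schur
classes of globally generated bundles has non-negative degree \cite[12.1.7]{fulton}. Since
$c_1^a-c_a$ is a sum of Schur classes, we deduce:

\begin{lemm}\label{bound}
A monomial of top degree in the Chern classes of several globally generated bundles is
non-negative, and it does not decrease when a factor $c_a(U)$ is replaced by $c_1(U)^a$.
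\end{lemm}

\subsection{Coverings of degree four}

We prove Theorem C. Condition (iii) means that for some line bundle $B$, there is a section
$\gamma$ of $S^2E\ot B$ which has rank three at every point. It is clear that (i) implies (ii).

\medskip\noindent {\em Proof that {\rm (iii)} implies {\rm (i)}.} The section $\gamma$ defines a
smooth conic bundle $\cC\subset\PP(E)$. Let $A=L^k\ot(\det E\ot B)^{-1}$. For large $k$, the line
bundle $\cO_{\cC}(2)\ot\pi^*A$ is very ample, and its direct image on $Y$ is globally generated
of rank five. Since $\dim Y=4$, a general section vanishes on no fiber of $\cC$. Its zero
locus $X$ is then a covering of degree four, nonsingular and connected by Bertini's theorem. The
Koszul complex of $X$ in $\PP(E)$ gives
$$f_*\cO_X/\cO_Y\simeq R^2\pi_*\cO(-4)\ot(A\ot B)^{-1}
\simeq E^*\ot(\det E\ot A\ot B)^{-1}=E^*\ot L^{-k},$$
as required. \qed

\medskip\noindent {\em Proof that {\rm (ii)} implies {\rm (iii)}.} After twisting $E$ by a power of $L$, we
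may suppose that $E^*$ is globally generated. Put $e_i=c_i(E)$ and $\ell=c_1(L)$. Let $k$ be a large
integer for which $E\ot L^k$ comes from a Gorenstein covering. All the constants below are
independent of $k$ and of this covering.

With $F$ as in Theorem \ref{CE}, the bundle $G=F^*\ot L^{2k}$ is a quotient of $S^2E^*$, so that
it is globally generated. Its Chern classes $g_1,g_2$ satisfy
$$g_1=k\ell-e_1,\qquad \varphi=g_2+2g_1^2+6g_1e_1+4e_1^2.$$

{\bf First step: $g_2\ell^2=O(k)$.} We substitute $k\ell=g_1+e_1$ in Proposition
\ref{quartic}. Modulo the classes $e_i$, we have $c_1=3g_1$, $c_2=3g_1^2$, $c_3=g_1^3$, and the
relation reads $24g_1^4=(2g_1^2+g_2)(12g_1^2-3g_2)$. Therefore
$$3\,g_1^2g_2+3\,g_2(g_1^2-g_2)=P,$$
where $P$ is a universal polynomial in the classes $g_i$ and $e_i$, each monomial of which contains
some $e_i$. By Lemma \ref{bound}, such a monomial is bounded in absolute value by
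$(-e_1)^ag_1^{4-a}$ for some $a\ge 1$, so that $P=O(k^3)$. By the same lemma,
$g_2(g_1^2-g_2)\ge 0$ and $g_1^2g_2\ge k^2\ell^2g_2$. This proves our claim.

\smallskip {\bf Second step: a conic of bounded degree.} For large $k$ we now have
$(g_1^2-4g_2)\ell^2>0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{hl}, $G$ is not slope
semistable with respect to $L$. There is thus an exact sequence
$$0\ra A\ra G\ra B\ot I_Z\ra 0,$$
where $A$ and $B$ are line bundles with $B\ell^3\le A\ell^3$, and $Z$ is empty or of codimension two.
Since $G$ is globally generated, $B$ has a nonzero section. Put $\beta=B\ell^3\ge 0$. For large $k$ we
have $\beta\le\frac12g_1\ell^3\le\frac23k\ell^4$. From $g_2=AB+[Z]$ and the Hodge index theorem, we get
$$g_2\ell^2\ \ge\ B(g_1-B)\ell^2\ \ge\ k\beta-\beta^2/\ell^4\ \ge\ k\beta/3.$$
By the first step, $\beta$ is bounded. Effective divisors of bounded degree have finitely many numerical
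classes. We can therefore fix an integer $j\ge 1$, independent of $k$, such that $j\ell-B$ and
$j\ell+e_1$ are ample.

The map $B^{-1}\ra G^*\subset S^2E$ is a section $\gamma$ of $S^2E\ot B$, which vanishes only on $Z$. It
remains to see that it has rank three everywhere if $k$ is large.

\smallskip {\bf Third step: this conic contains no line.} Otherwise, $\det\gamma$ vanishes along some
prime divisor $D\subset Y$. At each point of $D\setminus Z$, the form $\gamma$ is a product of two nonzero
linear forms. These factorizations form a finite cover of $D\setminus Z$ inside
$\PP(E^*)\times_Y\PP(E^*)$. We desingularize the closure of a component which dominates $D$. This gives a
projective threefold $D'$, generically finite over $D$, and two line subbundles $N,N'$ of $E$ on $D'$ (we omit
pull-backs).

The line subbundle $N\ot N'\subset S^2E$ is generically spanned by $\gamma$. Hence it is contained
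in $G^*$, and $\gamma$ induces a nonzero map $B^{-1}\ra N\ot N'$. The line bundles $N^{-1}$ and
$N'^{-1}$ are quotients of $E^*$, so they are globally generated. If $\lambda,\lambda'$ are their
classes, then $B-\lambda-\lambda'$ is effective. It follows that $j\ell-\lambda$ and $j\ell-\lambda'$ are
pseudoeffective on $D'$.

Consider a monomial of degree three in $\ell$, $\lambda$, $\lambda'$ and the $e_i$. By Lemma \ref{bound},
its absolute value on $D'$ is at most a product of three of the nef classes
$\ell,\lambda,\lambda',-e_1$. Replacing these factors by $j\ell$ one at a time, we see that it is at most
$j^3\delta$, where $\delta=\ell^3\cdot D'>0$.

Let $Q=E/N$. The restriction of conics $G^*\ra S^2Q$ vanishes on $N\ot N'$. It therefore defines a section of
the rank three bundle $S^2Q\ot M$, where $M=(G^*/(N\ot N'))^{-1}$. Since
$$c(Q)=c(E)/(1-\lambda),\qquad c_1(M)=k\ell-e_1-\lambda-\lambda',$$
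the preceding bound gives
$$c_3(S^2Q\ot M)\cdot D'=\delta\,\big(k^3+O(k^2)\big).$$
For large $k$ this is not zero, and our section vanishes at some point of $D'$. Over the image of this point in
$Y$, all the conics which define $X$ contain the same line. This contradicts the finiteness of $f$. \qed

\subsection{Coverings of degree five}

We now prove Theorem D. Here Theorem B is empty for reasons of dimension, and the obstruction is a congruence.
It comes from comparing self-intersection formulas with the Riemann-Roch theorem. Congruences of Riemann-Roch
type on very general abelian varieties are used for a different purpose in \cite{bd}.

Let $(Y,\theta)$ be a very general polarized abelian fourfold of type $(1,1,1,8)$. Its rational Hodge classes
are polynomials in $\theta$ \cite[Theorem 17.4.1]{bl}. In a suitable basis of $H^1(Y,\ZZ)$, we have
$$\theta=x_1\wedge y_1+x_2\wedge y_2+x_3\wedge y_3+8\,x_4\wedge y_4.$$
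For $i\le 3$ the class $\theta^i/i!$ is integral and indivisible, so that every algebraic class of codimension
$i$ is an integral multiple of it. Moreover $\theta^4/4!=8$. Consequently:

\medskip\noindent
$(*)$ {\it the intersection number of two algebraic classes on $Y$, of positive and complementary codimensions, is
divisible by $8$.}

\medskip Let $E$ be the rank four bundle that Lemma \ref{point} attaches to a point of $Y$. Let $L$ be any line
bundle, and put $\cE=E\ot L$ and $c=c_4(\cE)\in\ZZ$. By $(*)$, we have $c\equiv\pm 6$ modulo $8$.

Suppose that $\cE$ is the Tschirnhausen bundle of a covering $f:X\ra Y$, with $X$ nonsingular. Since $T_Y$ is
trivial, the class of $\omega$ is the canonical class $K$ of $X$. Write
$$c(T_X)^{-1}=1+n_1+n_2+n_3+n_4,\qquad a_i=n_iK^{4-i}.$$
In particular, $a_1=K^4$ and $a_2=K^4-K^2c_2(X)$. We compute these numbers modulo $8$. By $(*)$ and the
projection formula, we may discard every term which contains the pull-back of an algebraic class of codimension
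$1$, $2$ or $3$.

The bundle $U=f^*\cE^*\ot\omega$ has a nowhere vanishing section, by Theorem \ref{CE}. Hence $c_4(U)=0$,
that is,
\begin{equation}\label{r1}
a_1+5c\equiv 0.
\end{equation}
The normal bundle $\cN$ of $X$ in $\PP(\cE)$ has rank three, and $c(\cN)=c(U)\,c(T_X)^{-1}$. For $i\le 3$ we
may replace $c_i(U)$ by $\binom4iK^i$. The vanishing of $c_4(\cN)$ then gives
\begin{equation}\label{r2}
4a_1+6a_2+4a_3+a_4\equiv 0.
\end{equation}
The class of $X$ in $\PP(\cE)$ has the form $5\xi^3+\sum_{i=1}^3\pi^*\gamma_i\,\xi^{3-i}$, and its restriction
to $X$ is $c_3(\cN)$. Multiplying by $K$, we get
\begin{equation}\label{r3}
10a_1+4a_2+a_3\equiv 5a_1.
\end{equation}
Finally, $X$ is also embedded in the total space of $\cE$, where it is homologous to five times the zero section.
Its self-intersection there is $25c$, and its normal bundle has total Chern class $f^*c(\cE)\,c(T_X)^{-1}$. Hence
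\begin{equation}\label{r4}
5c+a_4\equiv 25c.
\end{equation}

Eliminating $a_3$ between (\ref{r2}) and (\ref{r3}) gives $10a_2\equiv a_4-16a_1$. By (\ref{r1}) and (\ref{r4}),
this means that $10a_2\equiv 100c$ modulo $8$. Since $c\equiv 2$ modulo $4$, we conclude that
$$a_1\equiv 2,\qquad a_2\equiv 0\pmod 4.$$
On the other hand, the Riemann-Roch theorem on $X$ gives
$$12\,\big(\chi(X,\omega^2)-\chi(X,\cO_X)\big)=2K^4+K^2c_2(X)=3a_1-a_2.$$
The left hand side is divisible by $4$, and the right hand side is not. This contradiction proves the theorem. \qed

\section{Questions}

Theorems A and D give counterexamples when $d=\dim Y\ge 4$, and when $\dim Y=4$ and $d=5$. They say nothing about
surfaces and threefolds, nor about the other cases where $d>\dim Y$. In particular we do not know the answer to the
following weaker form of the problem.

\medskip\noindent {\bf Question}. {\em For $n\ge 4$, is there an integer $d(n)$ such that, on every nonsingular
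projective variety of dimension $n$, every vector bundle of rank at least $d(n)-1$ has a realizable twist?}

\medskip Theorem C can be rephrased as follows: the large twists of $E$ are realizable exactly when $\PP(E)$
contains a smooth family of conics. This formulation has an obvious analogue in any degree.

\medskip\noindent {\bf Question}. {\em Suppose that $\dim Y=d\ge 5$, that $E$ has rank $d-1$, and that $E\ot L^k$ is
realizable for infinitely many $k>0$, with $L$ ample. Does $\PP(E)$ contain a smooth family of rational normal curves
over $Y$?}

\end{document}
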